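\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
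\DeclareMathOperator{\Stab}{Stab}
\newcommand{\glue}{\mathrm{glue}}
\newcommand{\cut}{\mathrm{cut}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\title{Cutting and gluing stability conditions on graphs of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bridgeland stability conditions are shown to glue along homotopy pushouts, and more generally along colimits over graphs, of arbitrary pretriangulated dg categories. Stability conditions on the pieces that agree on the overlaps, and still agree after small deformations, descend to a unique stability condition, with the support property, on a unique localization of the colimit. Where no localization is needed, cutting and gluing are inverse biholomorphisms. This extends Takeda's cutting and gluing theorem, which concerns Fukaya categories of surfaces and stability conditions with no stable circles. As an application, the correspondence between flat structures and stability conditions is extended to triangulated branched surfaces, whose categories can be wild.
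\end{abstract}
\maketitle

\section{Introduction}
Bridgeland \cite{Bri} attaches to a triangulated category $\cD$ a complex manifold $\Stab(\cD)$ of stability conditions. There are few general ways to produce points of this manifold from stability conditions on other categories. One can sometimes pull back along a functor \cite{MMS}, or take a product with a curve \cite{Liu}. One can also glue along a semiorthogonal decomposition, following Collins and Polishchuk \cite{CP}; this method is developed further in \cite{Kaw,MRR,LW} and, with attention to the support property, by Evangelatos and Haiden \cite{EH}.

Fukaya categories are assembled from their local pieces in another way, as homotopy colimits \cite{HKK,GPS}. The pieces overlap, and there are morphisms between them in both directions. For a marked surface $\Sigma$, Haiden, Katzarkov and Kontsevich \cite{HKK} obtain stability conditions on the Fukaya category $\cF(\Sigma)$ from flat structures, which are local data. This led Takeda \cite{Tak} to define maps that cut and glue stability conditions along an arc separating $\Sigma$. His Theorem~1 states that they are inverse homeomorphisms on the locus where all stable objects are supported on intervals. It is the basis of his Theorem~2, that on a fully stopped surface all stability conditions come from flat structures. Outside that locus his gluing map is not shown to produce Harder--Narasimhan (HN) filtrations. The arguments rest on the classification of objects of $\cF(\Sigma)$ by curves, and the extension to other categories is proposed in \cite[\S7.1]{Tak}.

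In this paper we prove a cutting and gluing theorem for arbitrary categories, with no condition on the kind of stable objects. Let $F,G:\cE\to\cD$ be functors of small pretriangulated dg categories, and let $\iota:\cD\to\cC$ be their homotopy coequalizer. For $\cD=\cA\times\cB$ this includes any pushout $\cA\sqcup_\cE\cB$. Taking for $\cD$ and $\cE$ the sums of the vertex and edge categories, it includes the colimit of any graph of categories, loops allowed.

Fix a lattice $\Lambda$ and a homomorphism $v:K_0(\cD)\to\Lambda$ with $vF=vG$. Stability conditions are required to satisfy the support property with respect to the maps induced by $v$. One stability condition \emph{restricts} to another along a functor if the functor preserves central charges, semistability and phases. We call $\sigma\in\Stab(\cD)$ \emph{compatible} if it restricts along $F$ and along $G$ to the same stability condition on $\cE$. Let $\Gamma\subset\Stab(\cD)$ be the interior of the compatible locus. Let $\Stab(\cC)^{\cut}$ be the interior of the locus in $\Stab(\cC)$ of stability conditions that restrict to $\cD$ and to $\cE$.

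\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is compatible, there is at most one pair consisting of a Verdier quotient of $\cC$ and a stability condition on it that restricts to $\sigma$.
\item If $\sigma\in\Gamma$, such a pair exists. The quotient depends only on the connected component of $\Gamma$ containing $\sigma$.
\item Let $\Gamma_0$ be the union of the components for which the quotient is $\cC$ itself. Then restriction and descent are inverse biholomorphisms
\[ \Stab(\cC)^{\cut}\xrightarrow{\ \cut\ }\Gamma_0\xrightarrow{\ \glue\ }\Stab(\cC)^{\cut}. \]
\end{enumerate}
\end{theorem}

The categories need not be smooth or proper, the functors need not be full, and the phases may be dense on all the pieces. The objects killed in (2) are explicit (Definition~\ref{def:null}), and a formula gives the phases and masses of all HN factors (Proposition~\ref{prop:formula}). The theorem applies, for instance, to the pushout of wrapped Fukaya categories given by a Weinstein sectorial cover with two pieces \cite{GPS}, in any dimension.

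One might hope that every compatible $\sigma$ glues to a stability condition on $\cC$. This is false: we show in Section~\ref{sec:conclusions} that neither the quotient nor the passage to the interior can be omitted. Both become unnecessary for overlaps of the kind that occur in \cite{Tak}.

\begin{theorem}\label{thm:pushout}
Let $\cA\leftarrow\cE\to\cB$ be fully faithful functors, where $K_0(\cA)$ and $K_0(\cB)$ are finitely generated and $\cE$ has finitely many indecomposable objects up to isomorphism and shift. Use the full Grothendieck groups, modulo torsion, as lattices. Suppose that $\sigma_\cA\in\Stab(\cA)$ and $\sigma_\cB\in\Stab(\cB)$ restrict to the same stability condition on $\cE$, whose stable objects are stable in $\cA$ and in $\cB$.

Then a unique stability condition on $\cA\sqcup_\cE\cB$ restricts to $\sigma_\cA$ and $\sigma_\cB$. It depends continuously on the pair, and the stable objects of $\cA$ and $\cB$ remain stable.
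\end{theorem}

In particular every compatible pair of relative stability conditions in the sense of \cite{Tak} glues, whether or not there are stable circles (Corollary~\ref{cor:surfaces}).

Since no classification of objects is used, the link with flat geometry can be carried beyond surfaces. A \emph{branched surface} $K$ is a finite complex of triangles in which any number of triangles may meet along an edge. Gluing one $A_2$ category for each triangle gives a category $\cF(K)$; see Section~\ref{sec:branched}. Five triangles along one edge already give a wild quiver.

\begin{theorem}\label{thm:branched}
For every graded branched surface $K$, the space of flat structures on $K$ is biholomorphic to the open set of all stability conditions on $\cF(K)$ under which the edges of $K$ are stable.
\end{theorem}

The proof of Theorem~\ref{thm:main} presents $\cC$ as a quotient of a category of Mayer--Vietoris presentations, as in Waldhausen's work on amalgamated products \cite{Wal}. On that category semistable objects have a mass of either sign, and we tilt at the torsion pairs given by King stability \cite{King}. Tilting a rational stability condition and then deforming is the strategy of \cite{BriK3}, and the summation over HN factors in Lemma~\ref{lem:abel} follows an idea of Liu \cite[\S4]{Liu}. Proposition~\ref{prop:formula} is an analogue of Schofield's rank functions on coproducts of rings \cite{Sch}. Quotients by massless objects are studied in other settings in \cite{BPPW,Chou}. The support property comes from the observation that objects of mass zero persist under deformation in $\Gamma$, and therefore have class zero.

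\section{Background}

\subsection{Stability conditions}
We work over any field $\KK$ and do not distinguish a dg category from its homotopy category in the notation. Fix a Euclidean norm on $\Lambda\otimes\RR$, and use the operator norm on $\Hom(\Lambda,\CC)$.

A stability condition $\sigma=(Z,\cP)$ consists of $Z\in\Hom(\Lambda,\CC)$ and a slicing $\cP$ such that $Z(X):=Z(v(X))$ lies in $\RR_{>0}e^{i\pi\phi}$ for $0\ne X\in\cP(\phi)$. It must have a \emph{support constant}, a number $\epsilon>0$ with $|Z(X)|\ge\epsilon\lVert v(X)\rVert$ for all semistable $X$. The abelian categories $\cP(\phi)$ then have finite length. When we speak of a stability condition on a quotient of $\cC$, it is part of the assertion that $v$ factors through the Grothendieck group of that quotient. For $\theta\in\RR$ put
\[ h_\theta=\Im(e^{-i\pi\theta}Z). \]

We use the following standard facts.
\begin{enumerate}
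\item[(S1)] The projection $\Stab\to\Hom(\Lambda,\CC)$ is a local homeomorphism. If $\sigma$ has support constant $\epsilon$, there is a continuous section through $\sigma$ over the open ball of radius $\epsilon$ about $Z$. This is \cite[Theorem 1.2]{Bay} for the quadratic form $|Z|^2-\epsilon^2\lVert\cdot\rVert^2$.
\item[(S2)] The largest and smallest phases of an object are continuous functions on $\Stab$, so semistability is a closed condition. Stability is an open condition \cite[\S7]{BS}.
\item[(S3)] Let $Z$ be a stability function on the heart of a bounded t-structure, with values in a discrete subgroup of $\CC$. If $\Re Z$ is bounded below on the subobjects of each object, then HN filtrations exist and define a slicing; see \cite[Proposition 3.3]{Bay} and \cite[Proposition 5.3]{Bri}.
\item[(S4)] Along a path in $\Stab$ on which $h_\theta$ is constant, the heart $\cP(\theta-1,\theta]$ is constant.
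\end{enumerate}
To see (S4), take $\theta=0$ and slicings $\cP,\cP'$ on the path at distance less than $1/4$. Let $X\in\cP(\phi)$ with $\phi>0$, and let $Y\to X\to W$ be the triangle with $Y\in\cP'(>0)$ and $W\in\cP'(\le0)$. Then $W\in\cP'(-1/4,0]$. Being an extension of $Y[1]$ by $X$, it also lies in $\cP(0,1/4)$. The sign of $\Im Z(W)$ forces $W=0$. So $\cP(>0)\subset\cP'(>0)$, and equality holds by symmetry.

If $(Z,\cP')$ restricts to $(Z,\cP)$ along $\Phi$, then $\Phi$ takes HN filtrations to HN filtrations. Hence $\cP(\phi)=\Phi^{-1}\cP'(\phi)$, and restriction is continuous wherever it is defined.

\subsection{Coequalizers}
Let $\cM$ be the dg comma category of $F\oplus G$. Its objects are tuples
\[ X=(e,d,\alpha,\beta),\qquad e\in\cE,\quad d\in\cD,\quad \alpha:Fe\to d,\quad\beta:Ge\to d, \]
with $\alpha,\beta$ closed of degree zero. The complex of morphisms from $X$ to $X'$ is the homotopy fibre of
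\begin{equation}\label{eq:hom}
\hom(e,e')\oplus\hom(d,d')\longrightarrow\hom(Fe\oplus Ge,d'),
\end{equation}
and cones are formed componentwise. Let $\cK\subset\cM$ be the thick subcategory generated by the objects
\[ j_F(e)=(e,Fe,1,0),\qquad j_G(e)=(e,Ge,0,1). \]
The homotopy coequalizer is
\[ \cC=\cM/\cK,\qquad \iota(d)=(0,d). \]
This is the usual model of a homotopy colimit, as in \cite{GPS}: $\cM$ is the pretriangulated hull of the Grothendieck construction, and $j_F(e),j_G(e)$ are the cones of the arrows to be inverted. In $\cC$ we have $\iota Fe\cong(e,0)[-1]\cong\iota Ge$. We extend $v$ to $\cM$ by
\[ v(X)=v(d)-v(e),\qquad\text{where } v(e):=v(Fe)=v(Ge). \]

\begin{remark}
A category with a bounded t-structure is idempotent complete \cite{LC}. So if $\Gamma_0\neq\emptyset$, then $\cC$ is also the coequalizer up to Morita equivalence.
\end{remark}

\section{Lemmas about compatible stability conditions}\label{sec:lemmas}
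Throughout this section $\sigma=(Z,\cP)$ is compatible, and $\cP_\cE$ is the slicing of its restriction to $\cE$.

\subsection{The componentwise slicing}
Let $\cR(\phi)\subset\cM$ consist of the objects with $e\in\cP_\cE(\phi)$ and $d\in\cP(\phi)$. This is a slicing. The vanishing of morphisms follows from \eqref{eq:hom}. For any $X$ and $\theta$, the maps $\alpha,\beta$ lift to maps from $Fe_{>\theta}$ and $Ge_{>\theta}$ to $d_{>\theta}$, which gives the truncation $X_{>\theta}\to X$. We write $X_{\le\theta}$, $X_{(\theta-1,\theta]}$ and so on for the other truncations, and $X_\phi$ for the HN factor of phase $\phi$. On $\cM$ these always refer to $\cR$.

The heart $\cH_\theta=\cR(\theta-1,\theta]$ is the abelian comma category of the corresponding hearts of $\cE$ and $\cD$. Likewise $\cR(\phi)$ is the comma category of $\cP_\cE(\phi)$ and $\cP(\phi)$, and has finite length.

The function $Z^+(X)=Z(d)+Z(e)$ is a central charge for $\cR$. The \emph{mass} $\sum_\phi|Z^+(X_\phi)|$ bounds a fixed positive multiple of $\lVert v(X)\rVert$, so objects of bounded mass have finitely many classes. On $\cH_\theta$ the additive function $r_\theta=-\Im(e^{-i\pi\theta}Z^+)$ satisfies $r_\theta\ge|h_\theta|$. It vanishes exactly on $\cR(\theta)$, which is therefore a Serre subcategory of $\cH_\theta$.

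The function we care about is $Z(X)=Z(d)-Z(e)$. On $\cR(\phi)$ it has the form
\[ Z(X)=\mu(X)e^{i\pi\phi},\qquad\mu(X)=|Z(d)|-|Z(e)|\in\RR. \]

\begin{definition}\label{def:null}
An object of $\cR(\phi)$ is \emph{positive} if $\mu\ge0$ on all its subobjects in $\cR(\phi)$, and \emph{negative} if $\mu\le0$ on all its quotients in $\cR(\phi)$. It is \emph{null} if it is both; equivalently, if it is one of the two and has $\mu=0$. Let $\cN(\sigma)\subset\cM$ be the triangulated subcategory generated by the null objects of all phases.
\end{definition}

If $e$ is semistable, then $j_F(e)$ is null, because a subobject $(e',d')$ has $Fe'\subset d'$. The same holds for $j_G(e)$. Hence $\cN(\sigma)$ contains all the generators of $\cK$. The quotient in Theorem~\ref{thm:main}(2) will be $\cM/\cN(\sigma)$.

\subsection{Uniqueness}
For $X\in\cM$ define the finite number
\begin{equation}\label{eq:f}
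f_X(\theta)=h_\theta(X_{>\theta})+\sup\{h_\theta(Y)\mid Y\subset X_{(\theta-1,\theta]}\text{ in }\cH_\theta\}.
\end{equation}
The same expression makes sense for the slicing of a stability condition $\tau$ on any category, and we then call it $f^\tau_X$. In that case the supremum is zero. If the HN factors of $X$ have phases $\phi_k$ and masses $m_k$, then
\begin{equation}\label{eq:ftau}
f^\tau_X(\theta)=\sum_{\phi_k>\theta}m_k\sin\pi(\phi_k-\theta).
\end{equation}
The $\phi_k$ are the points where the derivative of this function jumps, and the jumps are $\pi m_k$.

\begin{lemma}\label{lem:subadd}
We have $f_X(\theta)+f_X(\theta+1)\ge0$. For an exact triangle $X'\to X\to X''$ we have $f_X\le f_{X'}+f_{X''}$. The same holds for $f^\tau$.
\end{lemma}
\begin{proof}
The zero subobject gives $f_X(\theta)\ge h_\theta(X_{>\theta})$. The whole object gives $f_X(\theta+1)\ge h_{\theta+1}(X_{>\theta})=-h_\theta(X_{>\theta})$.

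Let $H^*$ denote cohomology with respect to $\cH_\theta$, and put $I=\ker(H^0X'\to H^0X)$. The long exact sequence gives $[X_{>\theta}]=[X'_{>\theta}]+[X''_{>\theta}]+[I]$. If $Y\subset H^0X$ has preimage $Y'\subset H^0X'$ and image $Y''\subset H^0X''$, then $[Y]=[Y']+[Y'']-[I]$. Add the two identities and apply $h_\theta$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\cL\supset\cK$ be a thick subcategory of $\cM$, with quotient functor $q$. If a stability condition $\tau=(Z,\cQ)$ on $\cM/\cL$ restricts to $\sigma$, then
\[ f^\tau_{qX}=f_X\qquad\text{for all }X\in\cM. \]
In particular $\cL$ and $\tau$ are determined by $\sigma$.
\end{proposition}
\begin{proof}
The triangle $(0,d)\to X\to(e,0)$ shows that $q\cR(\phi)\subset\cQ[\phi,\phi+1]$. A subobject $Y_0\subset X_{(\theta-1,\theta]}$ gives a triangle $W[-1]\to Y\to X$ with $Y\in\cR(>\theta-1)$, $W\in\cR(\le\theta)$ and $[Y]=[X_{>\theta}]+[Y_0]$. Then $qY\in\cQ(>\theta-1)$ and $qW[-1]\in\cQ(\le\theta)$, so
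\[ h_\theta(Y)\le f^\tau_{qY}(\theta)\le f^\tau_{qW[-1]}(\theta)+f^\tau_{qX}(\theta)=f^\tau_{qX}(\theta). \]
Thus $f_X\le f^\tau_{qX}$.

If $qX\in\cQ(>\theta)$, then $f^\tau_{qX}(\theta-1)+f^\tau_{qX}(\theta)=0$. The first part of Lemma~\ref{lem:subadd} then forces $f_X(\theta)=f^\tau_{qX}(\theta)$. In particular $f$ vanishes on $\cL$. By subadditivity it descends to isomorphism classes in $\cM/\cL$, and is subadditive there.

For general $X$, take the triangle $Y\to qX\to W$ with $Y\in\cQ(>\theta)$ and $W\in\cQ(\le\theta)$. At $\theta$ we get
\[ f_X\ge f_Y-f_{W[-1]}\ge f^\tau_Y-f^\tau_{W[-1]}=f^\tau_{qX}. \]
Finally, by \eqref{eq:ftau} the function $f_X$ decides whether $qX$ is zero and whether it lies in $\cQ(\phi)$.
\end{proof}

\subsection{Null objects}
The next lemma compares the functions $h_\theta$ for different angles.

\begin{lemma}\label{lem:abel}
Let $\theta-1<\psi<\theta$.
\begin{enumerate}
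\item If $X\in\cR(\theta-1,\psi]$ and $h_\theta(X_{\le\phi})\ge0$ for all $\phi$, then $h_\psi(X)\ge0$. Equality implies $h_\theta(X_{\le\phi})=0$ for all $\phi<\psi$.
\item If $X\in\cR[\psi,\theta)$ and $h_\theta(X_{>\phi})\le0$ for all $\phi$, then $h_\psi(X)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta-1<\phi<\theta$ we have $h_\psi=g(\phi)h_\theta$ on $\cR(\phi)$, where
\[ g(\phi)=\frac{\sin\pi(\phi-\psi)}{\sin\pi(\phi-\theta)}. \]
This function has $g'<0$ and $g(\psi)=0$. Summing over the HN factors gives, in the two cases respectively,
\[ h_\psi(X)=-\int_{\theta-1}^{\psi}h_\theta(X_{\le\phi})\,g'(\phi)\,d\phi,\qquad h_\psi(X)=\int_\psi^\theta h_\theta(X_{>\phi})\,g'(\phi)\,d\phi. \qedhere \]
\end{proof}

Each $\theta$ defines a total order on the group $\CC$, in which $z\succ0$ means that $z\in\RR_{>0}e^{i\pi\phi}$ for some $\phi\in(\theta,\theta+1]$. Thus $Z(X)\succ0$ if $h_\theta(X)>0$, while $e^{i\pi\theta}\prec0$. On $\cR(\phi)\subset\cH_\theta$, the conditions $Z\preceq0$ and $\mu\ge0$ are equivalent. Define full subcategories of $\cH_\theta$ by
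\begin{align*}
\cT_\theta&=\{X\mid Z(W)\succeq0\text{ for every quotient }W\text{ of }X\},\\
\cV_\theta&=\{X\mid Z(Y)\prec0\text{ for every subobject }0\ne Y\subset X\},\\
\cS_\theta&=\{X\in\cT_\theta\mid Z(X)=0\}.
\end{align*}
All three are closed under extensions. Call $X\in\cH_\theta$ \emph{balanced} if $h_\theta(X)=0$ and $h_\theta\le0$ on all subobjects of $X$. If $X$ is balanced, so is $X/X_\theta$.

\begin{lemma}\label{lem:balanced}
\leavevmode
\begin{enumerate}
\item If $X\in\cR(\theta-1,\theta)$ is balanced, then $Z(X)\preceq0$. If $Z(X)=0$, all HN factors of $X$ are null.
\item If $X\in\cT_\theta$ and $h_\theta(X)=0$, then all HN factors of $X/X_\theta$ are null, and $X_\theta$ is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $Z(X)=xe^{i\pi\theta}$ with $x\in\RR$, and choose $\psi\in(\theta-1,\theta)$ above all phases of $X$. Lemma~\ref{lem:abel}(1) gives $x\ge0$. If $x=0$, it shows that $h_\theta$ vanishes on every $X_\phi$. A subobject $Y\subset X_\phi$ in $\cR(\phi)$ then has the same $h_\theta$ as its preimage in $X_{\ge\phi}\subset X$. So $h_\theta(Y)\le0$, that is, $\mu(Y)\ge0$.

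(2) The object $X$ is balanced. By (1) and the definition of $\cT_\theta$ we have $Z(X/X_\theta)=0$, and (1) gives the first claim. For $Y\subset X_\theta$ we get $Z(X_\theta/Y)=Z(X/Y)\succeq0$.
\end{proof}

Nullity is tested only on subobjects of the same phase. We now show that it controls the others.

\begin{lemma}\label{lem:nullbalanced}
If $X\in\cR(\phi)$ is null and $\theta-1<\phi<\theta$, then $X$ is balanced in $\cH_\theta$.
\end{lemma}
\begin{proof}
Subobjects of $X$ lie in $\cR(\theta-1,\phi]$ and quotients lie in $\cR[\phi,\theta]$. The additive function $\delta=-\Im(e^{-i\pi\phi}Z^+)$ is nonnegative on the first category and nonpositive on the second. On the first, $\delta+r_\theta$ bounds a fixed positive multiple of the mass.

Suppose $h_\theta(Y_0)>0$ for some $Y_0\subset X$. The subobjects $Y\subset X$ with $\delta(Y)\le\delta(Y_0)$ have bounded mass, since $r_\theta(Y)\le r_\theta(X)$. So one of them, $Y$, maximizes $h_\theta$ among them. Put $W=X/Y$. Replacing $Y$ by the preimage of $W_\theta$ preserves $h_\theta$ and does not increase $\delta$, so we may assume $W_\theta=0$.

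For every $\psi$, both $Y_{>\psi}$ and the preimage of $W_{>\psi}$ have $\delta\le\delta(Y)$. By maximality, $h_\theta(Y_{\le\psi})\ge0$ and $h_\theta(W_{>\psi})\le0$. Lemma~\ref{lem:abel} gives $h_\phi(Y)\ge0$ and $h_\phi(W)\ge0$. The sum is $h_\phi(X)=0$, so both vanish, and the equality case gives $h_\theta(Y_{<\phi})=0$. Hence $h_\theta(Y_\phi)=h_\theta(Y)>0$. So $Y_\phi$ is a subobject of $X$ in $\cR(\phi)$ with $\mu<0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:S}
An object of $\cH_\theta$ lies in $\cS_\theta$ if and only if all its HN factors are null. In particular $\cS_\theta$ generates $\cN(\sigma)$, for every $\theta$.
\end{corollary}
\begin{proof}
Necessity follows from Lemma~\ref{lem:balanced}(2). For the converse it suffices to show that $Z(Y)\preceq0$ for each subobject $Y$ of a null object $X\in\cH_\theta$. If $X$ has phase $\theta$, this holds because $Y\in\cR(\theta)$. Otherwise $h_\theta(Y)\le0$ by Lemma~\ref{lem:nullbalanced}. In case of equality $Y$ is balanced, and Lemma~\ref{lem:balanced}(1) applies.
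\end{proof}

\subsection{Deformations}
A \emph{$\theta$-path} is a continuous path $\sigma_t=(Z_t,\cP_t)$ in $\Gamma$ on which $h_\theta$ is constant. By (S4), the heart $\cH_\theta$ is constant along it. So are the function $r_\theta$, the subcategory $\cR(\theta)$, the subobjects $X_\theta\subset X$, and the class of balanced objects.

\begin{lemma}\label{lem:classzero}
If $\sigma\in\Gamma$, then $v$ vanishes on $\cN(\sigma)$.
\end{lemma}
\begin{proof}
Let $X$ be null of phase $\phi$, and put $\theta=\phi+1/2$. Then $X$ is balanced in $\cH_\theta$ and $X_\theta=0$. For every small $u\in\Hom(\Lambda,\RR)$, the central charges $Z+te^{i\pi\theta}u$, $0\le t\le1$, lift to a $\theta$-path starting at $\sigma$. Lemma~\ref{lem:balanced}(1) at its endpoint gives $u(v(X))\ge0$. The same holds for $-u$, so $v(X)=0$.
\end{proof}

\begin{lemma}\label{lem:persist}
Along a $\theta$-path the categories $\cT_\theta$ and $\cN(\sigma_t)$ are constant. If $X\in\cV_\theta$ at time $0$ and $h_\theta(X)=0$, then $Z_t(X)\preceq0$ for all $t$.
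\end{lemma}
\begin{proof}
First let $X\in\cR(\theta)$. The set of times at which $X$ is positive is closed. It is also open. Indeed, the subobjects of $X$ have finitely many classes, and at such a time a subobject with $\mu=0$ is null, hence has class zero by Lemma~\ref{lem:classzero}. So positivity does not depend on $t$. The same argument with quotients applies to negativity.

Let $X\in\cT_\theta$ at time $0$, and let $W$ be a quotient of $X$. If $h_\theta(W)>0$, then $Z_t(W)\succ0$. If $h_\theta(W)=0$, Lemmas~\ref{lem:balanced}(2) and \ref{lem:classzero} show that $v(W)=v(W_\theta)$ and that $W_\theta$ is negative. It stays negative, so $Z_t(W)\succeq0$. Thus $X\in\cT_\theta$ at time $t$, and by symmetry $\cT_\theta$ is constant. So is $\cS_\theta=\{X\in\cT_\theta\mid v(X)=0\}$, which generates $\cN(\sigma_t)$.

In the last statement, $X_\theta$ is positive at all times and $X/X_\theta$ is balanced. Apply Lemma~\ref{lem:balanced}(1) at time $t$.
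\end{proof}

\section{Cutting and gluing stability conditions}

\subsection{Rational central charges}\label{sec:rational}
In this subsection $\sigma\in\Gamma$ is \emph{rational}, meaning that $Z(\Lambda)\subset\QQ[i]$. Thus $Z(\Lambda)$ is discrete. We consider only \emph{rational directions} $\theta$, those with $e^{i\pi\theta}\in\RR\cdot\QQ[i]$. They are dense in $\RR$ and include all phases of $\sigma$-semistable objects. For them, $h_\theta$ and $r_\theta$ take values in a discrete subgroup of $\RR$.

\begin{lemma}
$(\cT_\theta,\cV_\theta)$ is a torsion pair in $\cH_\theta$.
\end{lemma}
\begin{proof}
A morphism from an object of $\cT_\theta$ to one of $\cV_\theta$ has zero image, by the definitions.

The category $\cH_\theta$ is noetherian. On an increasing chain $Y_n\subset X$, the function $r_\theta$ is constant from some index $n_0$ on. The later quotients $Y_n/Y_{n_0}$ lie in $(X/Y_{n_0})_\theta$, which has finite length.

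We claim that $Z$ attains a maximum for $\preceq$ on the subobjects of $X$. The function $h_\theta$ is bounded by $r_\theta(X)$, so it attains a maximum. Fix $\psi\in(\theta-1,\theta)$ above all phases of $X/X_\theta$. If $Y$ maximizes $h_\theta$, then $h_\theta\ge0$ on its quotients. As $Y/Y_\theta\subset X/X_\theta$, Lemma~\ref{lem:abel}(1) gives
\[ h_\psi(Y)\ge h_\psi(Y_\theta)\ge-|Z^+(X_\theta)|. \]
On a line where $h_\theta$ is constant, $h_\psi$ is a decreasing affine function for the order $\preceq$. So the values $Z(Y)$ of the maximizers form a discrete set that is bounded above on such a line. This proves the claim.

Choose $Y\subset X$ maximal under inclusion among the subobjects maximizing $Z$. Then $Y\in\cT_\theta$ and $X/Y\in\cV_\theta$.
\end{proof}

Tilting \cite{HRS} gives a bounded t-structure on $\cM$:
\begin{align*}
\cM^{>\theta}&=\{X\in\cR(>\theta-1)\mid X_{\le\theta}\in\cT_\theta\},\\
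\cM^{\le\theta}&=\{X\in\cR(\le\theta)\mid X_{>\theta-1}\in\cV_\theta\}.
\end{align*}
We have $\cM^{>\theta+1}=\cM^{>\theta}[1]$. The heart $\cH^\sharp_\theta=\cM^{>\theta-1}\cap\cM^{\le\theta}$ consists of the objects that fit in a triangle
\begin{equation}\label{eq:tilt}
W\to X\to L[-1],\qquad W\in\cV_\theta,\quad L\in\cT_\theta.
\end{equation}
On this heart $Z\preceq0$, with equality exactly on $\cS_\theta[-1]$. So $\cS_\theta[-1]$ is a Serre subcategory.

\begin{lemma}\label{lem:nested}
If $\theta<\theta'$, then $\cM^{>\theta'}\subset\cM^{>\theta}$.
\end{lemma}
\begin{proof}
We may assume that $\psi:=\theta'-1<\theta$. We have $\cR(>\theta)\subset\cM^{>\theta}$, and $\cT_{\theta'}$ is closed under quotients. So it suffices to show that any $X\in\cT_{\theta'}\cap\cR(\psi,\theta]$ lies in $\cT_\theta$. Take its torsion sequence $0\to Y\to X\to W\to0$ in $\cH_\theta$, and suppose $W\ne0$.

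The quotient $W'=X/Y_{>\psi}$ in $\cH_\theta$ lies in $\cR(\psi,\theta]$, as do $X$ and $Y_{>\psi}$. So it is also a quotient of $X$ in $\cH_{\theta'}$, and
\begin{equation}\label{eq:nested}
h_\psi(Y_{\le\psi})+h_\psi(W)=-h_{\theta'}(W')\le0.
\end{equation}
Since $Y_{\le\psi}\in\cT_\theta$, Lemma~\ref{lem:abel}(1) gives $h_\psi(Y_{\le\psi})\ge0$.

Choose $\psi'\in(\psi,\theta)$ below all phases of $W$. As $W\in\cV_\theta$, we have $\mu(W_\theta)\ge0$, and Lemma~\ref{lem:abel}(2) applies to $W/W_\theta$. So $h_{\psi'}(W)\ge0$. Together with $Z(W)\prec0$, this shows that $Z(W)$ is nonzero with phase in $[\psi',\theta]$. Hence $h_\psi(W)>0$, contradicting \eqref{eq:nested}.
\end{proof}

\begin{proposition}\label{prop:rational}
Let $\sigma\in\Gamma$ be rational. Suppose that there is a continuous section into $\Gamma$ through $\sigma$ over the closed ball of radius $\epsilon$ about $Z$. Then $\cN=\cN(\sigma)$ is thick, and $\cM/\cN$ carries a stability condition $(Z,\cQ)$ with support constant $\epsilon$ that restricts to $\sigma$. For every rational direction $\theta$, the heart $\cQ(\theta-1,\theta]$ is the essential image of $\cH^\sharp_\theta$.
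\end{proposition}
\begin{proof}
\emph{The t-structures.} By Corollary~\ref{cor:S}, $\cN$ consists of the objects whose cohomology with respect to $\cH^\sharp_\theta$ lies in the Serre subcategory $\cS_\theta[-1]$. So $\cN$ is thick and contains $\cK$. Let $q$ be the quotient functor. The class $v$ descends by Lemma~\ref{lem:classzero}.

Let $X\in\cM^{>\theta}$ and $X'\in\cM^{\le\theta}$. A morphism $qX\to qX'$ is represented by $X\to X''\leftarrow X'$, where the second arrow has its cone in $\cN$. The cohomology objects of the truncation of $X''$ in $\cM^{>\theta}$ embed in those of the cone, so this truncation lies in $\cN$. We may therefore assume $X''\in\cM^{\le\theta}$, and the morphism vanishes. Thus each of our t-structures descends to $\cM/\cN$. Its heart is $q\cH^\sharp_\theta$, and the nonzero objects of this heart have nonzero central charge with phase in $(\theta-1,\theta]$.

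\emph{The slicing.} In particular $Z$ is a stability function on $q\cH_1^\sharp$. By Lemma~\ref{lem:nested}, each $\theta\in(0,1)$ gives a torsion pair in this heart, formed by its intersections with $q\cH^\sharp_{\theta+1}$ and $q\cH^\sharp_\theta$. Nonzero torsion objects have phase greater than $\theta$, and nonzero torsion-free objects have phase at most $\theta$. It follows that the torsion part of an object maximizes $h_\theta$ among its subobjects.

For $\theta=1/2$ this bounds $\Re Z$ from below on subobjects, so (S3) gives a slicing $\cQ$. For any $\theta\in(0,1)$, a semistable object of the heart must be torsion or torsion-free, according to its phase. Therefore $\cQ(>\theta)=q\cM^{>\theta}$ and $\cQ(\le\theta)=q\cM^{\le\theta}$.

If $0\ne d\in\cP(\phi)$, then $(0,d)$ lies in $\cV_\phi\subset\cM^{\le\phi}$. It also lies in $\cR(>\theta)\subset\cM^{>\theta}$ for all $\theta<\phi$. So its image lies in $\cQ(\phi)$.

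\emph{The support property.} The phase $\theta$ of a nonzero semistable object is a rational direction. So the object is $qX$ for some $X$ as in \eqref{eq:tilt}, with $h_\theta(X)=0$. Since $h_\theta(W)\le0\le h_\theta(L)$, both numbers vanish.

Let $u\in\Hom(\Lambda,\RR)$ have norm at most $\epsilon$, and put $Z'=Z+e^{i\pi\theta}u$. The segment from $Z$ to $Z'$ lifts to a $\theta$-path. Lemma~\ref{lem:persist} gives $Z'(W)\preceq0\preceq Z'(L)$. Hence $Z'(X)\preceq0$, that is,
\[ |Z(X)|+u(v(X))\ge0. \]
As $u$ was arbitrary, $|Z(X)|\ge\epsilon\lVert v(X)\rVert$.
\end{proof}

\subsection{The cut and glue maps}
The support constant just obtained is locally uniform, which allows us to remove the rationality assumption.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:formula}.

For (2), let $\sigma=(Z,\cP)\in\Gamma$. Choose a continuous section $Z'\mapsto\sigma_{Z'}\in\Gamma$ through $\sigma$ over a ball of radius $2\epsilon$ about $Z$. Put
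\[ \Omega=\{Z'\mid\lVert\Re(Z'-Z)\rVert<\epsilon/4,\ \lVert\Im(Z'-Z)\rVert<\epsilon/4\}. \]
Two points $Z_0,Z_1\in\Omega$ are joined in $\Omega$ by two segments meeting at $Z_2=\Re Z_1+i\Im Z_0$. The first lifts to a $0$-path and the second to a $\frac12$-path. By Lemma~\ref{lem:persist}, $\cN=\cN(\sigma_{Z'})$ is constant on $\Omega$.

For rational $Z'\in\Omega$, Proposition~\ref{prop:rational} gives $\tau_{Z'}\in\Stab(\cM/\cN)$ with support constant $\epsilon$. Fix a rational $Z_0\in\Omega$. By (S1) there is a continuous section $s:\Omega\to\Stab(\cM/\cN)$ with $s(Z_0)=\tau_{Z_0}$.

Let $Z_1\in\Omega$ be rational, and let $Z_2$ be as above. The heart with phases in $(-1,0]$ is the same for $s(Z_0)$ and $s(Z_2)$, by (S4). It is the same for $\tau_{Z_0}$ and $\tau_{Z_2}$, because $\cH_0$ and $\cT_0$ are constant along the first segment. A heart and a central charge determine a stability condition, so $s(Z_2)=\tau_{Z_2}$. The same argument with $\theta=1/2$ gives $s(Z_1)=\tau_{Z_1}$.

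Now take any $Z'\in\Omega$, a sequence of rational points converging to it, and a $\sigma_{Z'}$-stable object $d$ of phase $\phi$. By (S2), $d$ is stable at all but finitely many of these points, with phases tending to $\phi$. Its image in $\cM/\cN$ is semistable there with the same phases. So the image is $s(Z')$-semistable of phase $\phi$. Semistable objects are iterated extensions of stable ones of the same phase, so $s(Z')$ restricts to $\sigma_{Z'}$. This proves (2), and shows that descent is continuous.

For (3), if $\tau\in\Stab(\cC)$ restricts to $\cD$ and $\cE$, its restriction to $\cD$ is compatible, since $\iota Fe\cong\iota Ge$ for all $e$. Conversely, a glued stability condition restricts to $\cD$ and $\cE$. The maps $\cut:\Stab(\cC)^\cut\to\Stab(\cD)$ and $\glue:\Gamma_0\to\Stab(\cC)$ are continuous and commute with the projections to $\Hom(\Lambda,\CC)$. So they are open and holomorphic, and their images lie in $\Gamma$ and $\Stab(\cC)^\cut$ respectively. By (1), $\cut$ lands in $\Gamma_0$ and the two maps are inverse.
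\end{proof}

\section{Applications of the gluing theorem}

\subsection{Checking the hypotheses}
For discrete central charges no hypothesis on deformations is needed.

\begin{corollary}
If $\sigma$ is compatible and $Z(K_0(\cD))\subset\CC$ is discrete, then $\sigma$ descends to $\cM/\cN(\sigma)$, as a stability condition with respect to the lattice $Z(K_0(\cD))$.
\end{corollary}
\begin{proof}
For this lattice, which has rank at most two, the orbit of $\sigma$ under the universal cover of $\mathrm{GL}^+_2(\RR)$ is a neighbourhood of $\sigma$. The action preserves compatibility, so $\sigma\in\Gamma$.
\end{proof}

\begin{definition}
A compatible $\sigma$ is \emph{embedded} if, for every $\phi$, the functors $F,G:\cP_\cE(\phi)\to\cP(\phi)$ are fully faithful and take stable objects to stable objects.
\end{definition}

In this case, for $e\in\cP_\cE(\phi)$, every simple subobject of $Fe$ in $\cP(\phi)$ is $Fs$ for a simple $s\subset e$. By induction on length, every subobject of $Fe$ comes from a subobject of $e$. Taking $Fs\subset\ker\alpha$ and the subobject $(s,\beta(Gs))$, we also see the following.
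\begin{itemize}
\item[$(*)$] If $(e,d,\alpha,\beta)\in\cR(\phi)$ and $\alpha$ is not injective, then this object has a subobject isomorphic to $(s,0)$ or to $j_G(s)$, with $s$ stable.
\end{itemize}
The same holds with $\beta$ and $j_F$ in place of $\alpha$ and $j_G$. A positive object has no subobject $(s,0)$, and its quotient by a subobject $j_F(s)$ or $j_G(s)$ is again positive.

\begin{lemma}\label{lem:nonull}
Let $\sigma$ be embedded, and suppose that no nonzero semistable $e$ has $Fe\cong Ge$. Then $\cN(\sigma)$ is generated by the objects $j_F(e)$ and $j_G(e)$.
\end{lemma}
\begin{proof}
We use induction on the length of a null object. If $\alpha$ or $\beta$ is not injective, $(*)$ gives a subobject $j_G(s)$ or $j_F(s)$ with null quotient. If both are injective, they are isomorphisms because $\mu=0$. Then $Fe\cong d\cong Ge$, and the object is zero.
\end{proof}

\begin{lemma}\label{lem:open}
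Let $\sigma$ be embedded, and suppose that $\cE$ has finitely many indecomposable objects up to isomorphism and shift. Then all stability conditions near $\sigma$ are compatible and embedded. In particular $\sigma\in\Gamma$.
\end{lemma}
\begin{proof}
Deform $\sigma$ and its restriction to $\cE$ to the same nearby central charge $Z'$. Let $\cP'$ and $\cP'_\cE$ be the new slicings, at distance less than $\eta$ from the old ones. There are finitely many indecomposables of $\cE$ to consider, and finitely many phases modulo $\ZZ$. So for small $\eta$ each $\cP'_\cE(\phi')$ is contained in some $\cP_\cE(\phi)$, and $F,G$ are fully faithful on it.

Let $e\in\cP_\cE(\phi)$ be $\cP'_\cE$-stable. We show that $Fe$ is $\cP'$-stable; the argument for $G$ is the same. The new phases of $e$ and $Fe$ then agree, since both are close to $\phi$ and the central charges are equal.

If $Fe$ is not $\cP'$-stable, a stable subobject $Y$ of its first $\cP'$-HN factor gives a triangle $Y\to Fe\to W$ of nonzero objects of $\cP(\phi-2\eta,\phi+2\eta)$. The phase of $Z'(Y)$ is at least that of $Z'(e)$. The $\sigma$-mass of $Y$ is at most $|Z(e)|/\cos2\pi\eta$. So for small $\eta$ the class $v(Y)$ lies in a fixed finite set, and after shrinking $\eta$ the phase of $Z(Y)$ must equal $\phi$.

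Since $Fe$ is $\sigma$-semistable, it follows that $Y,W\in\cP(\phi)$. Thus $Y=Fe'$ for a nonzero proper subobject $e'\subset e$ in $\cP_\cE(\phi)$. It is also a subobject in $\cP'_\cE(\phi-\frac12,\phi+\frac12]$, and this contradicts the $\cP'_\cE$-stability of $e$.
\end{proof}

\begin{lemma}\label{lem:stable}
If all stability conditions near $\sigma$ are embedded, then $\sigma$-stable objects remain stable in $\cM/\cN(\sigma)$.
\end{lemma}
\begin{proof}
Let $d_0$ be stable of phase $\phi$. On isomorphism classes of stable objects of $\cP(\phi)$, consider the equivalence relation generated by $Fs\sim Gs$. The members of a class $c$ have a common mass $m_c$. For $(e,d,\alpha,\beta)\in\cR(\phi)$, let $\mu_c$ be the number of composition factors of $d$ in $c$, minus the corresponding number for $Fe$. Then $\mu=\sum_c m_c\mu_c$.

If $\alpha$ is injective, all $\mu_c$ are nonnegative; if the object is also negative, they all vanish. They vanish on $j_G(s)$ and are nonpositive on $(s,0)$. Induction using $(*)$ now shows that all $\mu_c$ are nonnegative on positive objects and nonpositive on negative objects.

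Suppose first that $\sigma$ is rational, and put $X=(0,d_0)$. A subobject of $qX$ in $q\cH^\sharp_\phi$ lifts to a subobject $Y\subset X$ in $\cH^\sharp_\phi$: represent it by a morphism to $X$ in $\cM$, and take the image of the induced map on cohomology. Let $W=X/Y$. We must show that $Z(Y)=0$ or $Z(W)=0$. Cohomology with respect to $\cH_\phi$ shows that $W\in\cV_\phi$, and gives an exact sequence
\[ 0\to H^0Y\to X\to W\to L\to0,\qquad L=H^1Y\in\cT_\phi. \]
The object $X$ is simple in $\cH_\phi$. If $H^0Y=X$, then $W\cong L$ is zero.

Otherwise $Y=L[-1]$, and $h_\phi(W)=h_\phi(L)$, which forces both to vanish. By Lemma~\ref{lem:balanced}(2), $L_\phi$ is negative and $Z(L)=Z(L_\phi)$. The object $W_\phi$ is positive and is an extension of $L_\phi$ by $X$, so $Z(W)=Z(W_\phi)$. The nonnegative integers $\mu_c(W_\phi)$ and $-\mu_c(L_\phi)$, taken over all $c$, add up to $\sum_c\mu_c(X)=1$. So $\mu(W_\phi)=0$ or $\mu(L_\phi)=0$, as required.

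For general $\sigma$, suppose that $qX$ has a nonzero proper subobject $Y$ of the same phase. It remains a subobject in the heart with phases $(\phi-\frac12,\phi+\frac12]$ for all $Z'$ near $Z$. By the rational case, the holomorphic function $Z'\mapsto Z'(Y)/Z'(X)$ has negative imaginary part at the nearby rational points. These are dense, and the function is real at $Z$. This contradicts the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pushout}]
Take $\cD=\cA\times\cB$, and let $\Lambda$ be $K_0(\cA)\oplus_{K_0(\cE)}K_0(\cB)$ modulo torsion. The pair $(\sigma_\cA,\sigma_\cB)$ defines an embedded $\sigma\in\Stab(\cD)$, which depends continuously on the pair. It lies in $\Gamma$ by Lemma~\ref{lem:open}. The functors $F$ and $G$ land in different factors, so Lemma~\ref{lem:nonull} applies. It shows that $\sigma\in\Gamma_0$, and that $K_0(\cC)$ is the above pushout of groups. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:stable}.
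\end{proof}

\subsection{Marked surfaces}
We recall the setting of \cite[\S4.1]{Tak}. A marked surface $\Sigma$ is divided by an arc $\gamma$, isotopic to a chain of arcs $\gamma_1,\dots,\gamma_N$ that join distinct marked intervals $M_0,\dots,M_N$ and belong to an arc system. The two sides are enlarged to surfaces $\tilde\Sigma_L,\tilde\Sigma_R$ that both contain the chain. The graded arcs $C_1,\dots,C_N$ generate a full subcategory $\cE$ of each side, and
\[ \cF(\Sigma)\simeq\cF(\tilde\Sigma_L)\sqcup_\cE\cF(\tilde\Sigma_R). \]
Here $\cE$ is the derived category of a quiver of type $A_N$ with simple representations $C_i$.

For $S=\Sigma,\tilde\Sigma_L,\tilde\Sigma_R$, let $U(S)\subset\Stab(\cF(S))$ be the locus where the $C_i$ are stable and $\phi(C_i)\le\phi(C_j)$ whenever $\Ext^1_\cE(C_i,C_j)\ne0$. In the language of \cite{Tak}, the $C_i$ are then the chain of stable intervals of $\gamma$. A compatibility structure \cite[\S4.5]{Tak} with this chain gives a pair in $U(\tilde\Sigma_L)\times U(\tilde\Sigma_R)$ that assigns to each $C_i$ the same central charge and phase on both sides. Let $\Gamma_\gamma$ be the space of all such pairs.

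\begin{corollary}\label{cor:surfaces}
Every pair in $\Gamma_\gamma$ glues to a unique stability condition on $\cF(\Sigma)$. Gluing is a homeomorphism from $\Gamma_\gamma$ onto the set of points of $U(\Sigma)$ that restrict to both sides, and cutting is its inverse.
\end{corollary}
\begin{proof}
By the inequalities between phases, every representation of the quiver is filtered by subrepresentations that collect its composition factors in order of decreasing phase. So both sides restrict to the same stability condition on $\cE$, and its stable objects are the shifts of the $C_i$. Theorem~\ref{thm:pushout} applies, and shows that the glued stability condition lies in $U(\Sigma)$. Conversely, an object that is stable on $\Sigma$ is stable for the restriction to a side containing it, so cutting lands in $\Gamma_\gamma$.
\end{proof}

According to \cite[\S5.1]{Tak}, every point of $U(\Sigma)$ restricts to both sides. The corollary thus removes the restriction to stable intervals from the cutting and gluing theorem of that paper.

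\begin{remark}
We have fixed the chain on purpose. The cutting map of \cite{Tak} is defined when the chain of $\gamma$ has no repeated arc, and we do not use the assertion in \cite[\S3.2]{Tak} that this is always so. It can fail. Take a pair of pants with two marked intervals on one boundary circle and one on each of the others, and let $\gamma$ join the first two and separate the other circles. Twisting along the first circle gives infinitely many isotopy classes of such arcs. Choose a grading for which $\cF(\Sigma)$ is the derived category of a finite-dimensional gentle algebra, and give all simple modules the same phase. There are then finitely many stable arcs, hence finitely many chains without repetition. Theorem~\ref{thm:main} makes no injectivity assumption on $F$ and $G$.
\end{remark}

\subsection{Branched surfaces}\label{sec:branched}
A \emph{graded branched surface} $K$ consists of finite sets of edges and triangles. Each triangle has three sides $s_1,s_2,s_3$, and each side $s$ is assigned an edge $a(s)$ and an integer $n(s)$. To an edge $a$ we attach a copy of $\Perf\KK$ with generator $O_a$. To a triangle we attach a copy of $D^b(\KK A_2)$, whose indecomposable representations form an exact sequence
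\[ 0\to S_{s_1}\to S_{s_2}\to S_{s_3}\to0. \]
Let $\cD$ be the product of all these categories.

The category $\cF(K)$ is obtained by identifying each $S_s$ with $O_{a(s)}[n(s)]$. Precisely, for each edge $a$, list $O_a$ and the objects $S_s[-n(s)]$ with $a(s)=a$ as $O_{a,0},\dots,O_{a,m_a}$. Let $\cE$ be a product of copies of $\Perf\KK$ with generators $e_{a,i}$ for $1\le i\le m_a$, and put
\[ Fe_{a,i}=O_{a,i-1},\qquad Ge_{a,i}=O_{a,i}. \]
Then $\cF(K)$ is the coequalizer. We take for $\Lambda$ the cokernel of $F-G$ on Grothendieck groups, modulo torsion.

\begin{definition}
A \emph{flat structure} on $K$ assigns a length $\ell_a>0$ and a phase $\phi_a\in\RR$ to each edge, subject to the following. For each triangle, the numbers $\psi_j=\phi_{a(s_j)}+n(s_j)$ and $z_j=\ell_{a(s_j)}e^{i\pi\psi_j}$ satisfy
\[ \psi_1<\psi_2<\psi_3<\psi_1+1,\qquad z_2=z_1+z_3. \]
\end{definition}
In other words, each triangle is a graded Euclidean triangle, and these agree along the edges. The numbers $\ell_ae^{i\pi\phi_a}$ define an element of $\Hom(\Lambda,\CC)$, which is a local complex coordinate on the space of flat structures.

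\begin{proof}[Proof of Theorem~\ref{thm:branched}]
A flat structure is the same as a compatible $\sigma\in\Stab(\cD)$ under which all $O_a$ and $S_s$ are stable. It is embedded, since each of $F$ and $G$ takes non-isomorphic stable objects to non-isomorphic stable objects with endomorphism ring $\KK$. If $e\ne0$, choose a summand $e_{a,i}[n]$ with $i$ maximal. Then $O_{a,i}[n]$ is a summand of $Ge$ but not of $Fe$. By Lemmas~\ref{lem:nonull} and \ref{lem:open}, flat structures form an open subset of $\Gamma_0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:stable}, gluing maps it biholomorphically onto an open set of stability conditions with stable edges.

Conversely, let all edges be stable under $\tau\in\Stab(\cF(K))$. Each triangle of $K$ gives an exact triangle of three stable objects. None of its three maps is zero or invertible, since the remaining object would then be decomposable or zero. So the phases satisfy $\psi_1<\psi_2<\psi_3<\psi_1+1$. Thus $\tau$ restricts to a flat structure, and is glued from it by Theorem~\ref{thm:main}(1).
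\end{proof}

For a triangulated surface, $\cF(K)$ is the colimit description of the Fukaya category in \cite[Theorem 3.1]{HKK}. We then recover the stability conditions of that paper for which the triangulation is geodesic, without classifying objects. For $n$ triangles glued along their sides $s_2$, the category $\cF(K)$ is the derived category of a star-shaped quiver with $n$ arrows, which is wild for $n\ge5$.

\section{Conclusions}\label{sec:conclusions}
Theorem~\ref{thm:main} differs from an unconditional gluing statement in two ways: it allows a quotient, and it uses the interior of the compatible locus. The following examples show that both are needed.

\begin{example}
Let $\cD=\cE=\Perf\KK$, $F=G=\mathrm{id}$ and $\Lambda=\ZZ$. Then $\Gamma=\Stab(\cD)$. The category $\cM$ is the derived category of the Kronecker quiver, and $\cC=\Perf\KK[t^{\pm1}]$. The null objects are the shifts of the regular representations. So the quotient in Theorem~\ref{thm:main} kills all torsion modules and is $\Perf\KK(t)$. By uniqueness, no stability condition on $\cC$ restricts to $\cD$.
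\end{example}

\begin{example}
Let $\cA=\cB$ be the direct sum of copies of $D^b(\KK A_2)$ indexed by $n\ge1$, with exact sequences $0\to a_n\to e_n\to b_n\to0$. Let $\cE$ be the full subcategory generated by the $e_n$. Take $\Lambda=\ZZ\oplus i\ZZ[\sqrt2]\subset\CC$, with $Z$ the inclusion. Put $\delta_n=(\sqrt2-1)^n$, choose integers $L_n\ge\lVert i\delta_n\rVert$, and set
\[ v(a_n)=L_n-i\delta_n,\qquad v(e_n)=2L_n,\qquad v(b_n)=L_n+i\delta_n. \]
Declare these objects stable, with phases $-\psi_n<0<\psi_n$ in $(-\frac12,\frac12)$. The choice of $L_n$ ensures the support property. Using this on both $\cA$ and $\cB$ gives an embedded stability condition on $\cA\times\cB$.

Let $X_n\in\cM$ have components $e_n$ and $(b_n,b_n)$, with the two surjections as structure maps. Then $Z(X_n)=2i\delta_n$; geometrically $X_n$ is the short diagonal of a thin rhombus. For $\psi_n<\theta<1-\psi_n$ it lies in $\cH_\theta$. Every proper subobject has zero component in $\cE$, and hence $h_\theta\le0$. So in this range
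\[ f_{X_n}(\theta)=\max(0,\,2\delta_n\cos\pi\theta). \]
By Proposition~\ref{prop:formula}, in any descent to a quotient of $\cC$, the object $X_n$ has an HN factor of mass $2\delta_n$. These masses tend to zero, which is impossible under the support property for any lattice. So no descent exists. This also shows that the finiteness assumption on $\cE$ in Lemma~\ref{lem:open} cannot be dropped.
\end{example}

\subsection{Future directions}
In the last example it is the support property that obstructs gluing. We do not know whether every compatible $\sigma$ descends to a slicing of some quotient of $\cC$ when that property is not required. The proof of Proposition~\ref{prop:formula} does not use the support property of $\tau$, so there is at most one candidate.

Theorem~\ref{thm:branched} describes an open subset of $\Stab(\cF(K))$, and not the whole space. On a surface one moves beyond that subset by flipping an edge. There is no such move at an edge where three or more triangles meet, and a geometric description of the neighbouring stability conditions remains to be found.

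\end{document}
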